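# A short proof of the reduction to cubics for the diagonal of hypersurfaces and complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiammengo and Lüders showed that if a very general cubic $n$-fold has no decomposition of the diagonal, then the same holds for very general $(n+1)$-dimensional hypersurfaces of degree $d\geq 4$ and complete intersections of type $(2,d-1)$. We give an elementary proof which uses a single degeneration and intersection with a single divisor. It needs no semistable models, no specialization theorem and no results on the essential $CH_0$-dimension. It is valid in every characteristic.

## 1. Introduction

A variety is rational if it is birational to a projective space, and stably rational if its product with some projective space is rational. It is retract rational if its identity map factors, as a rational map, through a projective space. For smooth projective varieties one has

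$$\text{rational}\Rightarrow\text{stably rational}\Rightarrow\text{retract rational}\Rightarrow\text{decomposition of the diagonal}.$$

Voisin [Voi15] discovered that the last property can be ruled out by degeneration, and her method was extended in [CTP16], [Tot16] and [Sch19]. Nicaise–Ottem [NO22] obstructed stable rationality using the intersections of the components of a special fiber. Pavic–Schreieder [PS23] and Lange–Schreieder [LS24] achieved the same for the diagonal.

Fiammengo–Lüders [FL25] used [LS24] to pass from cubics to varieties of higher degree and of one more dimension. We give a short proof of their main theorem, in the following form.

**Theorem 1.1.** *Let $k$ be an uncountable algebraically closed field, for instance $\mathbb C$, and let $n\geq 3$ and $d\geq 4$. Suppose that some smooth cubic hypersurface in $\mathbb P^{n+1}_k$ has no decomposition of the diagonal. Let $X$ be*

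*(i) a very general hypersurface of degree $d$ in $\mathbb P^{n+2}_k$, or*

*(ii) a very general complete intersection of type $(2,d-1)$ in $\mathbb P^{n+3}_k$.*

*Then $X$ has no decomposition of the diagonal. In particular, $X$ is not retract rational and not $\mathbb A^1$-connected.*

The statement in [FL25] is the case where $k=\mathbb C$ and the cubic is very general. Engel–de Gaay Fortman–Schreieder [EFS25, Cor. 1.4] proved that a very general complex cubic threefold has no decomposition of the diagonal. As in [FL25], one obtains the following result. For $d=4$ it goes back to Totaro [Tot16] and Skauli [Ska23].

**Corollary 1.2.** *For $d\geq 4$, very general hypersurfaces of degree $d$ in $\mathbb P^5_{\mathbb C}$ and very general complete intersections of type $(2,d-1)$ in $\mathbb P^6_{\mathbb C}$ have no decomposition of the diagonal.*

**Remark 1.3.** In characteristic different from $2$, the conclusion in case (i) is now known unconditionally. This is due to Hotchkiss [Hot26] for $d\geq5$ and to Böhning–von Bothmer–Pirutka–Zhang [BBPZ26] for $d=4$. Those proofs construct unramified cohomology classes on special quadric bundles and apply Schreieder's specialization theorem. They are considerably more involved than the argument below, which does not use them.

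### 1.1. Outline of the proof

Let $C$ be the given cubic. We put a *tangent* hyperplane of $C$ at infinity and write $Z=\{c(x)=0\}\subset\mathbb A^{n+1}$ for the affine part. Consider

$$U:\qquad yz=t^2(1+tF),\qquad y+z=c(x)+tG. \tag{1}$$

For suitable polynomials $F$ and $G$, this is an affine chart of the generic member $X$ of either family. At $t=0$ the polynomials $F$ and $G$ disappear, and two affine spaces meeting along $Z$ remain. There are three steps.

1. Over a field of Laurent series, intersecting with one divisor gives a map $CH_0(U)\to CH_0(Z)/2$. Its image contains the diagonal point $\delta_C$ (Section 2).
2. If $\delta_C$ vanishes in $CH_0(Z)/2$, then $C$ has a decomposition of the diagonal (Section 3).
3. A decomposition of the diagonal of $X$ forces $CH_0(U)=0$ (Section 4).

Several ideas come from earlier work. The degeneration (1) is a variant of the one in [FL25], which follows [NO22] and [LS24]. Non-proper families are used in [LS24] and [LZ25]. Step 1 is modeled on the obstructions of [PS23] and [LS24]. In particular, working modulo $2$ with a $\mathbb P^1$-bundle inserted between two components is an idea of [PS23]. Removing a boundary with universally trivial $CH_0$ appears, for other varieties, in [FL26, §2.2]. The geometry of cubics used in Step 2 is classical.

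The simplification comes from three changes.

* The obstruction theorem [LS24, Thm. 4.2], on which [FL25] rests, requires semistable models and their resolution after ramified base change. We use one explicit model, which may be singular and has the same equations after every base change.
* The proof in [FL25] removes several general divisors from $C$ and controls them by Voisin's theorem on the essential $CH_0$-dimension of cubics [Voi17, Thm. 1.3]. We remove only a tangent hyperplane section, whose zero-cycles are found by projecting from its singular point.
* The terms $tF$ and $tG$ make the generic fiber of (1) a chart of the generic member of the family. So no second specialization and no reduction to the Fano range are needed.

## 2. An obstruction modulo two

We first fix terminology and state the standard facts that we use.

**Definition 2.1.** Let $X$ be a smooth projective geometrically integral variety over a field $k$, and let $L/k$ be a field extension. A class in $CH_0(X_L)$ is *constant* if it lies in the image of $CH_0(X)$. The generic point of $X$ defines a $k(X)$-point $\delta_X$ of $X$. We say that $X$ has a *decomposition of the diagonal* if $[\delta_X]\in CH_0(X_{k(X)})$ is constant.

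**(A)** If $X$ has a decomposition of the diagonal, then $\deg\colon CH_0(X_L)\to\mathbb Z$ is an isomorphism for every $L/k$. This follows by letting the diagonal act on zero-cycles; see [CTP16, Prop. 1.4].

Next let $\mathcal U$ be a separated scheme of finite type over a discrete valuation ring, with generic fiber $\mathcal U_K$ and special fiber $\mathcal U_0$. We write $CH_1(\mathcal U)$ for the Chow group of cycles of relative dimension zero in the sense of [Ful98, §20.1]. It is generated by the curves in $\mathcal U_0$ and the closures of the closed points of $\mathcal U_K$. The next two facts require no regularity, flatness or properness.

**(B)** The sequence $CH_1(\mathcal U_0)\to CH_1(\mathcal U)\to CH_0(\mathcal U_K)\to0$ is exact [Ful98, Prop. 1.8, §20.1].

**(C)** Let $\lambda$ be a section of a line bundle $\mathcal L$ on $\mathcal U$ with zero set $E\subset\mathcal U_0$. Then there is an intersection homomorphism $CH_1(\mathcal U)\to CH_0(E)$. It sends a generator $\Gamma\not\subset E$ to the divisor of $\lambda|_\Gamma$, and a curve $\Gamma\subset E$ to $c_1(\mathcal L)\cap[\Gamma]$ [Ful98, Def. 2.3, Cor. 2.4.1, §20.1].

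**Proposition 2.2.** *Let $L$ be a field, $R=L[[s]]$, $K=L((s))$ and $0\neq t\in sR$. Let $x=(x_1,\dots,x_N)$ with $N\geq2$, and let $c\in L[x]$ and $F,G\in L[x,y,z]$. Put $Z=\{c=0\}\subset\mathbb A^N_L$, and define $U\subset\mathbb A^{N+2}_K$ by (1). Then there is a homomorphism*

$$CH_0(U)\longrightarrow CH_0(Z)/2$$

*whose image contains the class of every point $q\in Z(L)$ with $dc(q)\neq0$.*

*Proof.* **The model.** Put $e=1+tF$, and let $(a:b)$ be coordinates on $\mathbb P^1$. In the open subscheme $\{e\neq0\}$ of $\mathbb A^{N+2}_R\times_R\mathbb P^1_R$, define $\mathcal U$ by

$$by=at,\qquad az=bte,\qquad y+z=c+tG. \tag{2}$$

Over $K$, the first equation says that $(a:b)=(y:t)$, and the second then becomes $yz=t^2e$. Hence $\mathcal U_K$ is the open subscheme $\{e\neq0\}$ of $U$.

The special fiber is given by $by=az=0$ and $y+z=c$. It is the union of its three closed subsets

$$Y_0=\{b=z=0\}\cong\mathbb A^N_L,\qquad E=\{y=z=0\}= Z\times\mathbb P^1,\qquad Y_1=\{a=y=0\}\cong\mathbb A^N_L.$$

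**The homomorphism.** By (2) we have $a^2z=abte=b^2ey$. So the expressions $ey/a^2$ on $\{a\neq0\}$ and $z/b^2$ on $\{b\neq0\}$ glue to a section $\lambda$ of the pullback of $\mathcal O_{\mathbb P^1}(-2)$ to $\mathcal U$.

On $\{a\ne0\}$, the condition $y=0$ implies $t=z=0$. On $\{b\neq0\}$, the condition $z=0$ implies $t=y=0$. Thus the zero set of $\lambda$ is $E$. Composing (C) with pushforward along the proper map $E\to Z$ gives

$$\Phi\colon CH_1(\mathcal U)\to CH_0(E)\to CH_0(Z)/2 .$$

A curve in $Y_0$ or $Y_1$ has class zero, because $CH_1(\mathbb A^N_L)=0$ for $N\geq2$. A curve $\Gamma\subset E$ is sent by the first arrow to $-2\,c_1(\mathcal O_{\mathbb P^1}(1))\cap[\Gamma]$. So $\Phi$ kills every curve in the special fiber, and by (B) it factors through $CH_0(\mathcal U_K)$. Composing with the surjective restriction $CH_0(U)\to CH_0(\mathcal U_K)$, we get a homomorphism $CH_0(U)\to CH_0(Z)/2$ with the same image as $\Phi$.

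**The image.** Set $y=s$ and $(a:b)=(1:t/s)$. This solves the first equation of (2). The other two become

$$z=(t^2/s)\,e,\qquad s+z=c+tG$$

in the unknowns $(x,z)$. Modulo $s$ they read $z=0$ and $z=c(x)$. This system has the solution $(q,0)$, and its Jacobian there has rank $2$ because $dc(q)\neq0$. By Hensel's lemma the solution lifts to $R$.

Since $e\equiv1 \bmod s$, the lift is a section $\sigma\subset\mathcal U$ of $\mathcal U\to\operatorname{Spec}R$. Along $\sigma$ we have $\lambda=es$, which is a uniformizer. The closed point of $\sigma$ is an $L$-point of $E$ lying over $q$. Therefore $\Phi[\sigma]=[q]$. ∎

## 3. Zero-cycles on cubics and tangent hyperplane sections

**Lemma 3.1.** *Let $k$ be algebraically closed and let $C\subset\mathbb P^{n+1}_k$ be a smooth cubic with $n\geq2$. Let $H$ be the tangent hyperplane at a point $p\in C(k)$. For every field extension $L/k$, the following classes in $CH_0(C_L)$ are constant:*

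*(a) all elements of $2\,CH_0(C_L)$;*

*(b) all classes of zero-cycles supported on $(C\cap H)_L$.*

*Proof.* A closed point with residue field $L'$ is the pushforward of an $L'$-point along $C_{L'}\to C_L$. This pushforward sends a constant class $\alpha_{L'}$ to the constant class $[L':L]\,\alpha_L$. Since $L$ is arbitrary, it suffices in both parts to treat a single $L$-point $q$.

(a) The cubic $C$ contains a line $\ell$ defined over $k$, since every cubic surface over $k$ does. All $L$-points of $\ell$ have constant class, so we may assume $q\notin\ell$. The tangent hyperplane at $q$ contains an $L$-point $r$ of $\ell$. Let $m$ be the line through $q$ and $r$.

If $m\subset C_L$, then $[q]=[r]$ is constant. Otherwise

$$2[q]+[r]=C_L\cdot[m]\quad\text{in } CH_0(C_L).$$

The right side is constant, because $m$ is rationally equivalent in $\mathbb P^{n+1}_L$ to a line defined over $k$. Hence $2[q]$ is constant.

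(b) Choose coordinates $(w_0:\dots:w_n)$ on $H$ with $p=(1:0:\dots:0)$. As $C\cap H$ is singular at $p$, its equation is $w_0A+B=0$, where $A,B\in k[w_1,\dots,w_n]$ are forms of degrees $2$ and $3$. Let $q=(q_0:q')\neq p$ be an $L$-point of $C\cap H$.

If $A(q')=0$, then also $B(q')=0$. The line through $p$ and $q$ then lies in $C_L$, and $[q]=[p]$.

If $A(q')\neq0$, then $q=\varphi(q')$ for the $k$-morphism

$$\varphi\colon\mathbb P^{n-1}\setminus\{A=0\}\to C,\qquad w\mapsto\big(-B(w):A(w)w_1:\dots:A(w)w_n\big).$$

Choose a $k$-point $w$ with $A(w)\neq0$ and a line through $w$ and $q'$. The restriction of $\varphi$ to this line extends to a morphism $\mathbb P^1_L\to C_L$. So $[q]=[\varphi(w)]$ is constant. ∎

**Corollary 3.2.** *In the situation of Lemma 3.1, put $Z=C\setminus H$ and $L=k(C)$. If $C$ has no decomposition of the diagonal, then $[\delta_C]\neq0$ in $CH_0(Z_L)/2$.*

*Proof.* Otherwise the localization sequence gives $[\delta_C]=2\alpha+\beta$ in $CH_0(C_L)$, with $\beta$ supported on $(C\cap H)_L$. Both terms are constant by Lemma 3.1. ∎

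## 4. Main theorem

Let $k$, $n$ and $d$ be as in Theorem 1.1, and let $C\subset\mathbb P^{n+1}_k$ be a smooth cubic without a decomposition of the diagonal. Choose coordinates in which the hyperplane at infinity is tangent to $C$. Write the affine part of $C$ as $Z=\{c=0\}$, where $c\in k[x]=k[x_1,\dots,x_{n+1}]$ has degree $3$. Let $k_0\subset k$ be the subfield generated by the coefficients of $c$.

**Definition 4.1.** In the two cases of Theorem 1.1, choose $F$ and $G$ as follows.

(i) $F\in k[x,y]$ has degree $d$, and $G=0$.

(ii) $F,G\in k[x,y,z]$ have degrees $2$ and $d-1$.

We require the coefficients of $F$ in case (i), and of $F$ and $G$ together in case (ii), to be algebraically independent over $k_0$. Here all monomials up to the given degree are included. Such a choice exists because $k$ is uncountable.

Let $t$ be an indeterminate. Define $V$ over $k(t)$ by homogenizing the equations

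$$\begin{aligned}
\text{(i)}\quad& y(c-y)-t^2-t^3F=0 &&\text{in }\mathbb P^{n+2},\\
\text{(ii)}\quad& yz-t^2-t^3F=y+z-c-tG=0&&\text{in }\mathbb P^{n+3}.
\end{aligned}$$

Since $d\geq4$, the degrees are $d$ in case (i) and $(2,d-1)$ in case (ii). In both cases the affine part of $V$ is the scheme (1); in case (i) this is seen by eliminating $z=c-y$. Let $\Omega$ be an algebraic closure of $k(t)$.

**Lemma 4.2.** *Let $X$ be a member of family (i) or (ii) over $k$ whose coefficients are algebraically independent over the prime field. Then some field isomorphism $k\cong\Omega$ identifies $X$ with $V_\Omega$.*

*Proof.* Each coefficient of the equations of $V$ has the form $\alpha-t^j\beta$, where $\alpha\in k_0(t)$ and $\beta$ is the corresponding coefficient of $F$ or $G$. The elements $\beta$ are algebraically independent over $k_0(t)$, since $t$ is transcendental over $k$. So the coefficients of $V$ are algebraically independent over the prime field.

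The fields $k$ and $\Omega$ are algebraically closed and have the same infinite transcendence degree over the prime field. Hence there is an isomorphism between them which takes the coefficients of $X$ to those of $V$. ∎

*Proof of Theorem 1.1.* The hypothesis of Lemma 4.2 excludes only countably many hypersurfaces in the space of coefficients. A very general $X$ therefore satisfies it, and is smooth and integral. So $V_\Omega$ is smooth and integral, and it suffices to show that $V_\Omega$ has no decomposition of the diagonal.

Suppose that it has one. Choose a point $o\in V(\Omega)$ on the hyperplane at infinity. The point $o$ and the decomposition are both defined over some finite extension $K_1$ of $k(t)$. Completing $K_1$ at a place above $t=0$ gives a $k$-embedding $K_1\subset k((s))$ with $t\in s\,k[[s]]$. Put

$$L=k(C),\qquad K=L((s))\supset K_1 .$$

By (A), applied to $V_{K_1}$, the group $CH_0(V_K)$ is generated by $[o]$. As $o$ lies at infinity, the affine part $U$ of $V_K$ satisfies $CH_0(U)=0$.

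Now apply Proposition 2.2 to $Z_L$ and $q=\delta_C$, noting that $dc(\delta_C)\neq0$ because $C$ is smooth. It gives $[\delta_C]=0$ in $CH_0(Z_L)/2$, which contradicts Corollary 3.2.

Finally, a smooth projective retract rational variety has a decomposition of the diagonal [Sch19, Lem. 2.4]. If $X$ is smooth, projective and $\mathbb A^1$-connected, then any two $k(X)$-points of $X$ are joined by a chain of maps from $\mathbb A^1_{k(X)}$ [AM11, Thm. 2.4.3], so again $[\delta_X]$ is constant. This proves the last assertion. ∎
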